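\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[When does a simplex maximize Riesz capacity?]{Capacity ratios, diameter, and regular simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $s>0$, let $C_s(K)^s$ be the largest mean of $|x-y|^s$ produced by a probability measure on a compact set $K\subset\R^n$. Thus $C_s$ is the Riesz capacity with exponent $-s$. Clark and Laugesen conjectured that ratios of two such capacities are extremized, in suitable ranges, by the vertices of a regular simplex and by a pair of points. We settle both conjectures in every dimension. For $0<s<r<\infty$ and $n\ge2$, a pair of points always minimizes $C_s/C_r$, and the regular simplex maximizes it if and only if $s\ge2$.

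The threshold moves when $r=\infty$, where $C_r$ becomes the diameter. We show that, in every dimension and for every $s\ge3/2$, the mean $s$-th power of distance under a diameter constraint is uniquely maximized by equal masses at the vertices of a regular simplex. The proof rests on a quartic form of the isodiametric variance bound, whose remainder term controls pairs of nearby points.
\end{abstract}

\maketitle

\noindent\emph{Keywords: Riesz capacity, isodiametric inequality, regular simplex, sums of distances, equilibrium measure, symmetry breaking}

\noindent\emph{MSC2020 Classification: 31B15, 52A40, 49Q10}

\section{Introduction}

For an exponent $s>0$, the distance energy of a Borel probability measure $\mu$ on $\R^n$ is
\[
\cE_s(\mu):=\iint|x-y|^s\,d\mu(x)\,d\mu(y).
\]
Given a compact set $K\subset\R^n$ with at least two points, put
\begin{equation}\label{capacity}
I_s(K):=\max_{\spt\mu\subset K}\cE_s(\mu),\qquad C_s(K):=I_s(K)^{1/s},\qquad C_\infty(K):=\diam K.
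\end{equation}
A measure attaining the maximum is called an \emph{$s$-equilibrium measure}. The number $C_s(K)$ is the Riesz capacity of $K$ with the negative exponent $-s$. It is homogeneous of degree one under dilations, so each ratio $C_s/C_r$ depends only on the shape of $K$.

Our aim is to decide when these ratios are extremized by the simplest finite sets. By a \emph{unit $n$-simplex} we mean a set of $n+1$ points at mutual distance one. Such a set has $I_s=n/(n+1)$ for every $s$, while two points at distance one have $I_s=1/2$.

The systematic study of capacity ratios is due to Clark and Laugesen \cite{CL}, whose program contains the P\'olya--Szeg\H o conjecture for positive exponents. For negative exponents they conjectured that the regular simplex and the two-point set are extremal in two regions of the parameter plane. They proved this when one exponent is infinite and the other is large enough, and in large parts of those regions in dimensions one and two. They also found a region of symmetry breaking, in which the extremal shape is unknown. Fan \cite{Fan} recently showed that for fixed $s<2<r$ the simplex has a larger ratio $C_s/C_r$ than the ball in all high dimensions.

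The case $r=\infty$ is older. It asks for the largest energy of a measure whose support has unit diameter, and was studied by Alexander and Stolarsky \cite{AS}. When $s=2$ the answer is the isodiametric variance bound, a close relative of Jung's theorem \cite{Jung}. See Witsenhausen \cite{Wit} and Benassi and Malagoli \cite{BM} for finite point sets, and Lim and McCann \cite{LM} for measures and the case of equality. All exponents $s>2$ follow at once, since distances are at most one. Below $s=2$, Pillichshammer \cite{Pil} showed that the equilateral triangle remains optimal in the plane for $s\ge1.0758\ldots$; see \cite{Finch} for the planar problem with $s=1$. We know of no earlier result identifying the maximizer for any $s<2$ when $n\ge3$.

Our first theorem treats all finite exponents.

\begin{theorem}[Extremal capacity ratios]\label{T:ratio}
Let $n\ge2$ and $0<s<r<\infty$.

\smallskip\noindent
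(a) Every compact $K\subset\R^n$ with at least two points satisfies
\begin{equation}\label{lower}
\frac{C_s(K)}{C_r(K)}\ge\Big(\frac12\Big)^{\frac1s-\frac1r}.
\end{equation}
Equality holds if and only if $I_s(K)=\frac12(\diam K)^s$, and in particular for two-point sets.

\smallskip\noindent
(b) If $s\ge2$, every such $K$ satisfies
\begin{equation}\label{upper}
\frac{C_s(K)}{C_r(K)}\le\Big(\frac n{n+1}\Big)^{\frac1s-\frac1r}.
\end{equation}
Equality holds if and only if $K$ contains the vertices of a regular $n$-simplex whose uniform measure is both an $s$-equilibrium and an $r$-equilibrium measure of $K$.

\smallskip\noindent
(c) If $s<2$, then \eqref{upper} fails for some sets arbitrarily close to a unit $n$-simplex.
\end{theorem}

In the notation of \cite{CL}, the ratio $\mathrm{Cap}_q/\mathrm{Cap}_p$ is therefore maximized by two points throughout $q<p<0$. For $-\infty<p<q<0$ it is maximized by the regular simplex precisely when $q\le-2$. The proof is short: part (b) combines a theorem of Bj\"orck \cite{Bj} with H\"older's inequality.

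In view of part (c), one might expect $s=2$ to be critical for the diameter constraint as well. Our second theorem, which takes most of the work, shows that it is not critical in any dimension.

\begin{theorem}[The simplex is isodiametric below the quadratic exponent]\label{T:diameter}
Let $n\ge1$ and $s\ge3/2$. Every probability measure $\mu$ on $\R^n$ with $\diam[\spt\mu]\le1$ satisfies
\[
\cE_s(\mu)\le\frac n{n+1}.
\]
Equality holds if and only if $\mu$ gives mass $1/(n+1)$ to each point of a unit $n$-simplex.
\end{theorem}

Thus \eqref{upper} holds with $r=\infty$ for all $s\ge3/2$. For $N$ points of diameter at most one, the theorem gives $\sum_{i<j}|x_i-x_j|^s\le nN^2/(2n+2)$, which is attained whenever $n+1$ divides $N$.

\begin{corollary}[Location of the transition]\label{C:threshold}
For each $n\ge2$ there is an exponent $\sigma_n$ such that the unit $n$-simplex maximizes $I_s$ among sets of unit diameter in $\R^n$ if and only if $s\ge\sigma_n$. It satisfies
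\begin{equation}\label{sn}
s_n\le\sigma_n\le\frac32,\qquad\text{where}\quad
s_n:=\frac{\log2}{\log(1/\ell_n)},\quad \ell_n^2:=\frac{n-\sqrt{n(n+1)/2}}{n-1}.
\end{equation}
\end{corollary}

\begin{remark}[What remains open]
The numbers $s_n$ increase from $s_2=1.0526\ldots$ to the limit $1.1289\ldots$. It is natural to expect $\sigma_n=s_n$, but we do not prove this, and $3/2$ is only the exponent that our estimates reach. In the plane, Pillichshammer's upper bound for $\sigma_2$ is better than ours. Nor do we identify the maximizers in Theorem~\ref{T:ratio}(c).
\end{remark}

Section \ref{S:finite} proves Theorem \ref{T:ratio}. Section \ref{S:quartic} establishes the quartic variance bound and isolates the short distances which it fails to control. Section \ref{S:close} estimates their contribution and proves Theorem \ref{T:diameter} and its corollary. Two lemmas about functions of one variable are verified in an appendix.

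\section{Comparing capacities with finite exponents}\label{S:finite}

Equilibrium measures exist by weak compactness. Differentiating $\cE_s$ along the segment from an $s$-equilibrium measure $\mu$ to a Dirac mass shows that
\begin{equation}\label{EL}
\int|x-y|^s\,d\mu(y)\le I_s(K)\quad\text{for }x\in K,\qquad\text{with equality on }\spt\mu.
\end{equation}
Indeed, the left side is continuous in $x$ and has $\mu$-average $I_s(K)$.

The next lemma is due to Bj\"orck \cite{Bj}. We include a proof, which uses two theorems of Schoenberg \cite{Sch1,Sch2}. First, a symmetric matrix $(D_{ij})$ with zero diagonal consists of the squared distances of points in a Euclidean space if $\sum a_ia_jD_{ij}\le0$ whenever $\sum a_i=0$. Second, if $z_i$ are distinct points of a Euclidean space and $0<\theta<2$, then $\sum a_ia_j|z_i-z_j|^\theta<0$ whenever $a\ne0$ and $\sum a_i=0$.

\begin{lemma}[Equilibrium on $n+1$ points]\label{L:Bjorck}
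If $s\ge2$, every compact $K\subset\R^n$ has an $s$-equilibrium measure supported on at most $n+1$ points.
\end{lemma}

\begin{proof}
Let $\mu$ be an $s$-equilibrium measure. If $s=2$, then \eqref{EL} shows that $\spt\mu$ lies on a sphere centered at the barycenter of $\mu$. By Carath\'eodory's theorem, some measure on at most $n+1$ points of $\spt\mu$ has the same barycenter, and hence the same energy.

Now let $s>2$, and suppose that $\spt\mu$ contains distinct points $x_0,\dots,x_{n+1}$. Let $\nu_i$ be the normalized restriction of $\mu$ to a small ball about $x_i$. If $\sum a_i=0$, then $\mu+\epsilon\sum a_i\nu_i$ is a probability measure for small $\epsilon$. Its energy has no linear term in $\epsilon$, by \eqref{EL}, so the quadratic term is nonpositive. Shrinking the balls gives $\sum a_ia_j|x_i-x_j|^s\le0$.

Hence $|x_i-x_j|^s=|z_i-z_j|^2$ for some distinct points $z_i$. Taking $\theta=4/s$, we find $\sum a_ia_j|x_i-x_j|^2<0$ for all $a\ne0$ with $\sum a_i=0$. But this sum vanishes when $a$ is an affine dependence among the $n+2$ points $x_i$, a contradiction.
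\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ratio}]
(a) Scale $K$ to have unit diameter. Then $1/2\le I_r(K)\le I_s(K)$, so
\[
\frac{C_s(K)}{C_r(K)}\ge I_s(K)^{\frac1s-\frac1r}\ge\Big(\frac12\Big)^{\frac1s-\frac1r}.
\]
Both inequalities are equalities exactly when $I_s(K)=1/2$.

(b) Let $\mu=\sum_{i=0}^nm_i\delta_{x_i}$ be the measure from Lemma \ref{L:Bjorck}, with zero masses allowed. Apply H\"older's inequality to the off-diagonal pairs, whose total mass is $1-\sum m_i^2\le n/(n+1)$:
\[
I_s(K)=\sum_{i\ne j}m_im_j|x_i-x_j|^s
\le\cE_r(\mu)^{\frac sr}\Big(1-\sum m_i^2\Big)^{1-\frac sr}
\le I_r(K)^{\frac sr}\Big(\frac n{n+1}\Big)^{1-\frac sr}.
\]
This is \eqref{upper}. Equality forces $n+1$ equal masses, equal mutual distances, and $\cE_r(\mu)=I_r(K)$. The converse is immediate.

(c) Let $\{x_0,\dots,x_n\}$ be a unit $n$-simplex with centroid $c$, and choose a unit vector $e\perp x_0-c$. The numbers $b_j:=e\cdot(x_0-x_j)$ then sum to zero. Split one vertex, setting
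\[
K_\epsilon:=\{x_0+\epsilon e,\ x_0-\epsilon e,\ x_1,\dots,x_n\}.
\]
Give these points masses $m_+,m_-,m_1,\dots,m_n$. Put $m_0:=m_++m_-$ and $\eta_j:=m_j-\frac1{n+1}$. For any fixed exponent $a>0$ we have $|x_0\pm\epsilon e-x_j|^a=1\pm a\epsilon b_j+O(\epsilon^2)$, so the resulting energy is
\[
\frac n{n+1}-\sum_{j=0}^n\eta_j^2+2a\epsilon(m_+-m_-)\sum_{j=1}^n\eta_jb_j+2m_+m_-(2\epsilon)^a+O(\epsilon^2),
\]
uniformly in the masses. With $a=r$, completing the square in $\eta$ gives
\[
I_r(K_\epsilon)\le\frac n{n+1}+O(\epsilon^2+\epsilon^r).
\]
With $a=s$, $\eta=0$ and $m_+=m_-$, we get
\[
I_s(K_\epsilon)\ge\frac n{n+1}+\frac{(2\epsilon)^s}{2(n+1)^2}-O(\epsilon^2).
\]
Since $s<\min\{2,r\}$, the set $K_\epsilon$ violates \eqref{upper} for small $\epsilon>0$.
\end{proof}

\section{Bounding variance with a quartic remainder}\label{S:quartic}

We turn to Theorem \ref{T:diameter}, for which it suffices to treat $s=3/2$. For $0\le\rho\le1$ define
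\[
k(\rho):=1-\rho^{3/2},\qquad t(\rho):=1-\rho^2.
\]
For a finite measure $\mu$ we abbreviate $\iint f(|x-y|)\,d\mu(x)\,d\mu(y)$ to $\iint f$. The norm $\|\cdot\|$ on matrices is the Hilbert--Schmidt norm.

The following inequality is an affine analogue of the frame potential bound, which Bilyk and Matzke \cite{BiM} used to estimate sums of angles between lines. What matters here is its remainder term.

\begin{lemma}[Quartic variance bound]\label{L:quartic}
Let $\mu$ be a measure of mass $M>0$ on $\R^n$, with barycenter $\bar x$ and $\diam[\spt\mu]\le1$. Set
\[
S:=2\int(x-\bar x)\otimes(x-\bar x)\,d\mu(x).
\]
Then
\begin{equation}\label{quartic}
\iint t^2-2M+n+1\ge\|\Id-S\|^2.
\end{equation}
\end{lemma}

\begin{proof}
Take $\bar x=0$, and let $v:=\tr S/(2M)$ be the mean of $|x|^2$. The four terms of
\[
t(|x-y|)=(1-2v)-(|x|^2-v)-(|y|^2-v)+2x\cdot y
\]
are mutually orthogonal in $L^2(\mu\otimes\mu)$. Keeping the first and the last gives $\iint t^2\ge(M-\tr S)^2+\|S\|^2$. Hence the left side of \eqref{quartic} is at least
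\[
(M-\tr S-1)^2+\|\Id-S\|^2. \qedhere
\]
\end{proof}

Fix a compact set $K$ of diameter at most one. Multiply a $\frac32$-equilibrium measure of $K$ by $M:=1/(1-I_{3/2}(K))$, and call the result $\mu$. Condition \eqref{EL} becomes
\begin{equation}\label{unit}
\int k(|x-y|)\,d\mu(y)=1\qquad\text{for all }x\in\spt\mu.
\end{equation}
The desired bound $I_{3/2}(K)\le n/(n+1)$ is equivalent to $M\le n+1$. Since \eqref{unit} gives $\iint k=M$, Lemma \ref{L:quartic} yields
\begin{equation}\label{start}
n+1-M\ge\iint g+\|\Id-S\|^2,\qquad g(\rho):=k-t^2=2\rho^2-\rho^{3/2}-\rho^4.
\end{equation}
This would finish the proof if $g$ were nonnegative. It is negative at short distances, however. Write $g=g_+-\gamma$, where $\gamma:=\max\{-g,0\}$, and set
\[
w(\delta):=\delta^{3/2}\Big(1-\frac{15}8\sqrt\delta\Big).
\]

\begin{lemma}[Size of the negative part]\label{L:gamma}
There is $\delta_0\in(0,0.27)$ such that $g<0$ on $(0,\delta_0)$ and $g>0$ on $(\delta_0,1)$. For $0<\delta\le0.27$,
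\begin{equation}\label{w}
\gamma(\delta)\le w(\delta)k(\delta),\qquad 0\le w(\delta)\le\min\Big\{0.016,\ \frac{2\delta}{15}\Big\}.
\end{equation}
Moreover, $w$ increases on $[0,0.16]$, and $w(\delta)/\delta^2$ is decreasing.
\end{lemma}

This lemma is proved in the appendix.

\section{Identifying the isodiametric maximizers}\label{S:close}

It remains to pay for the pairs $x,x'$ at distance less than $\delta_0$. The idea is to look in the direction of $x-x'$. If the measure has little variance in that direction, the remainder $\|\Id-S\|^2$ is large. Otherwise there are many points $y$ whose distances to $x$ and $x'$ differ. The smaller of these two distances then falls short of the diameter, and such pairs contribute to $g_+$.

To combine the two alternatives, write $\delta=|x-x'|$ and $u=(x-x')/\delta$, and define
\[
\Theta:=\iint\gamma(\delta)\,u\otimes u\,d\mu(x)\,d\mu(x').
\]
Then $\tr\Theta=\iint\gamma$. Inserting
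\[
\|\Id-S\|^2\ge2\tr[(\Id-S)\Theta]-\|\Theta\|^2
\]
into \eqref{start} gives
\begin{equation}\label{main}
n+1-M\ge\iint g_++\iint\gamma-2\tr(S\Theta)-\|\Theta\|^2.
\end{equation}
We bound the last two terms by means of the functions
\[
c_1(\rho):=\begin{cases}
0,&\rho\le0.27,\\
0.211\,(\rho-0.27),&0.27<\rho\le0.83,\\
8w(t(\rho)/2),&0.83<\rho\le1,
\end{cases}
\]
\[
c_2(\rho):=\begin{cases}
0,&\rho\le0.3,\\
\min\{0.0011,\ 0.072\,t(\rho)\},&0.3<\rho\le1.
\end{cases}
\]
Both estimates use one consequence of \eqref{unit} and \eqref{w}: for $x\in\spt\mu$ and any Borel function $F\ge0$,
\begin{equation}\label{charge}
\int\gamma(\delta)F(x')\,d\mu(x')\le\sup\{w(\delta)F(x')\mid x'\in\spt\mu,\ 0<\delta\le0.27\}.
\end{equation}
The supremum of the empty set is taken to be zero.

\begin{proposition}[Variance along short chords]\label{P:one}
We have
\[
2\tr(S\Theta)\le0.92\iint\gamma+\iint c_1.
\]
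\end{proposition}

\begin{proof}
Fix $x,x'\in\spt\mu$ with $0<\delta\le0.27$. For $y\in\spt\mu$ write $\rho=|x-y|$ and $\rho'=|x'-y|$, so that
\[
\rho'^2-\rho^2=2\delta\Big(y-\frac{x+x'}2\Big)\cdot u.
\]
Second moments are smallest about the barycenter, whence
\[
u\cdot Su\le\int h\,d\mu(y),\qquad h:=\frac{(\rho'^2-\rho^2)^2}{2\delta^2}.
\]
By \eqref{unit}, the function $0.23\,(k(\rho)+k(\rho'))$ has integral $0.46$ with respect to $d\mu(y)$. Therefore
\[
u\cdot Su\le0.46+\int F\,d\mu(y),\qquad F:=\big(h-0.23\,k(\rho)-0.23\,k(\rho')\big)_+.
\]
Multiply by $2\gamma(\delta)$ and integrate. Since $F$ is symmetric in $x$ and $x'$,
\[
2\tr(S\Theta)\le0.92\iint\gamma+4\iiint_{\rho\le\rho'}\gamma(\delta)F\,d\mu(x')\,d\mu(x)\,d\mu(y).
\]
By \eqref{charge}, it now suffices to show that $4w(\delta)F\le c_1(\rho)$ whenever $\rho\le\rho'$.

Suppose first that $\rho\le0.83$. As $\rho'-\rho\le\delta\le0.27$, we have $F\le H(\rho)_+$, where
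\[
H(\rho):=\tfrac12(2\rho+0.27)^2-0.46+0.23\big(\rho^{3/2}+(\rho+0.27)^{3/2}\big).
\]
This function is increasing and convex, with $H(0.27)<-0.008$ and $H(0.83)<1.842$. Thus $F=0$ for $\rho\le0.27$. On $[0.27,0.83]$,
\[
4w(\delta)F\le0.064\cdot\frac{1.842}{0.56}\,(\rho-0.27)\le0.211\,(\rho-0.27).
\]

Suppose next that $\rho>0.83$, so that $t=t(\rho)<0.32$. The diameter constraint gives both $\rho'^2-\rho^2\le t$ and $\rho'^2-\rho^2\le2\delta$. Hence
\[
F\le h\le\tfrac12\min\{t/\delta,\,2\}^2.
\]
If $t=0$ this vanishes. Otherwise the monotonicity statements of Lemma \ref{L:gamma} show that $w(\delta)\min\{t/\delta,2\}^2$ is largest at $\delta=t/2$. So $4w(\delta)F\le8w(t/2)$.
\end{proof}

\begin{proposition}[Interaction between short chords]\label{P:two}
We have
\[
\|\Theta\|^2\le0.077\iint\gamma+\iint c_2.
\]
\end{proposition}

\begin{proof}
Let $(x,x')$ and $(y,y')$ be two pairs of points of $\spt\mu$, with lengths $\delta,\delta'$ and directions $u,u'$. Then $\|\Theta\|^2$ is the integral of $\gamma(\delta)\gamma(\delta')(u\cdot u')^2$ with respect to $\mu^{\otimes4}$. By symmetry, it is at most four times the integral over the set where $\rho=|x-y|$ is the least of the four distances between the two pairs. On this set, all four squared distances in
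\[
2\delta\delta'\,u\cdot u'=|x-y'|^2+|x'-y|^2-|x-y|^2-|x'-y'|^2
\]
lie in $[\rho^2,1]$. Consequently
\[
(u\cdot u')^2\le|u\cdot u'|\le\min\Big\{1,\ \frac{t(\rho)}{\delta\delta'}\Big\}.
\]

Where $\rho>0.3$, apply \eqref{charge} to the integrations in $x'$ and $y'$. By \eqref{w}, the contribution is at most the integral over such $(x,y)$ of
\[
4\min\{0.016^2,\ (2/15)^2\,t(\rho)\}\le c_2(\rho).
\]

Where $\rho\le0.3$, bound $(u\cdot u')^2$ by one. The integration in $y'$ gives at most $0.016$, by \eqref{charge}. By \eqref{unit}, the closed ball of radius $0.3$ about $x$ has mass at most $1/k(0.3)<1/0.835$. This part therefore contributes at most
\[
\frac{4\cdot0.016}{0.835}\iint\gamma\le0.077\iint\gamma. \qedhere
\]
\end{proof}

The last ingredient, also proved in the appendix, says that $g_+$ covers both charges.

\begin{lemma}[Size of the positive part]\label{L:budget}
We have $c_1+c_2<g$ on $(\delta_0,1)$.
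\end{lemma}

\begin{proof}[Proof of Theorem \ref{T:diameter}]
Propositions \ref{P:one} and \ref{P:two} turn \eqref{main} into
\[
n+1-M\ge\iint\Psi,\qquad\Psi:=g_+-c_1-c_2+0.003\,\gamma.
\]
The functions $c_1$ and $c_2$ vanish on $[0,\delta_0]$ and at $\rho=1$. By Lemmas \ref{L:gamma} and \ref{L:budget}, $\Psi$ vanishes at $0$, $\delta_0$ and $1$, and is positive elsewhere on $[0,1]$. Hence $M\le n+1$, which proves the inequality for $s=3/2$.

Suppose now that a probability measure attains equality. It is then an equilibrium measure of its support, so the argument applies to it with $M=n+1$. Thus $\iint\Psi=0$. The complement of $\{0,\delta_0,1\}$ is open, so all distances within $\spt\mu$ belong to this set. In particular $\gamma$ and $g$ vanish at all these distances, and \eqref{start} shows that equality holds in \eqref{quartic} with both sides zero.

To exclude the distance $\delta_0$, note that the support is finite, and that the argument is unchanged if $\gamma$ is replaced in the definition of $\Theta$ by $\gamma+\epsilon\mathbf 1_{\{\delta_0\}}$. Indeed $w(\delta_0)k(\delta_0)>0=\gamma(\delta_0)$, so \eqref{w} and \eqref{charge} persist for small $\epsilon>0$, and both propositions hold with $\gamma$ so modified. The term $\iint\gamma$ in \eqref{main} becomes $\iint(\gamma+2\epsilon\mathbf 1_{\{\delta_0\}})$. The resulting function $\Psi$ is still nonnegative, and is now positive at $\delta_0$.

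All nonzero distances in $\spt\mu$ therefore equal one. Condition \eqref{unit} says that each atom of $\mu$ has mass one, so there are $M=n+1$ of them. They form a unit $n$-simplex. Conversely, the uniform measure on such a simplex has energy $n/(n+1)$.

For $s>3/2$, both conclusions follow from $\cE_s(\mu)\le\cE_{3/2}(\mu)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:threshold}]
For each measure with support of diameter at most one, $\cE_s$ is continuous and nonincreasing in $s$. The energy of the uniform measure on a unit $n$-simplex does not depend on $s$. So the exponents for which that measure is optimal form a half-line which is closed in $(0,\infty)$, and which contains $3/2$ by Theorem~\ref{T:diameter}.

Let $\{x_0,\dots,x_n\}$ be a unit $n$-simplex. The points at distance one from all of $x_2,\dots,x_n$ form a circle through $x_0$ and $x_1$, whose radius satisfies $R^2=n/(2n-2)$. The midpoint $z$ of the shorter arc from $x_0$ to $x_1$ satisfies
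\[
|z-x_0|^2=|z-x_1|^2=2R^2-2R\sqrt{R^2-1/4}=\ell_n^2<1.
\]
Thus $K=\{x_0,\dots,x_n,z\}$ has unit diameter. The potential at $z$ of the uniform measure on the simplex is $(n-1+2\ell_n^s)/(n+1)$. For $s<s_n$ this exceeds $n/(n+1)$. By \eqref{EL}, that measure is then not an equilibrium measure of $K$, and so $I_s(K)>n/(n+1)$.
\end{proof}

\appendix
\section{Two estimates in one variable}

\begin{proof}[Proof of Lemma \ref{L:gamma}]
With $z=\sqrt\delta$,
\[
-g(\delta)=z^3(1-2z+z^5)=z^3(1-z)(1-z-z^2-z^3-z^4).
\]
The last factor decreases from $1$ to $-3$ on $[0,1]$, and $g(0.27)>0.0001$. This gives the first claim.

For $\delta\le0.27$ we have $z^4<0.073$, and $z^2(1-\frac{15}8z)\le\frac{256}{6075}<0.043$. Hence
\[
\Big(1-\frac{15}8z\Big)(1-z^3)-(1-2z+z^5)=z\Big[\frac18-z^2\Big(1-\frac{15}8z\Big)-z^4\Big]\ge0.
\]
Thus $-g\le wk$. Also $w>0$ on $(0,0.27]$, because $z<8/15$ there, so $\gamma\le wk$.

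The function $w=z^3(1-\frac{15}8z)$ increases up to $z=0.4$, where it attains its maximum $0.016$. Finally, $w/\delta=z(1-\frac{15}8z)\le\frac2{15}$, and $w/\delta^2=\frac1z-\frac{15}8$ is decreasing.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:budget}]
On $(\delta_0,0.27]$ we have $c_1=c_2=0<g$.

On $[0.27,0.83]$ consider $G(\rho):=g(\rho)-0.211(\rho-0.27)$. Here
\[
G'''=\tfrac38\rho^{-3/2}-24\rho<0\qquad\text{and}\qquad G'(0.27)>0.01.
\]
So $G'$ is concave and initially positive. It changes sign at most once, from positive to negative, and the minimum of $G$ on any subinterval is attained at an endpoint. The values
\[
G(0.27)>0.0001,\qquad G(0.3)>0.0012,\qquad G(0.83)>0.028
\]
show that $G>0$ on $[0.27,0.3]$ and $G>0.0011$ on $[0.3,0.83]$. Thus $G>c_2$.

On $(0.83,1)$ write $t=t(\rho)=2z^2$ with $z>0$. Concavity gives $k=1-(1-t)^{3/4}\ge\frac34t$, so $g\ge t(\frac34-2z^2)$. Also $c_1=t(4z-\frac{15}2z^2)$. Therefore
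\[
g-c_1\ge t\Big(\frac34-4z+\frac{11}2z^2\Big)\ge\frac t{44}.
\]
If $t\ge0.05$, this exceeds $0.0011$. If $t<0.05$, then $z<0.16$, the factor in parentheses exceeds $0.11$, and $g-c_1>0.072\,t$. In both cases $g-c_1>c_2$.
\end{proof}

\end{document}
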